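# A short proof that $\bar\partial U=T$ is solvable for normal metric currents in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mongodi proved that a $\bar\partial$-closed normal metric current with bounded support in a complex Banach space is $\bar\partial$ of a quasi-local current. We give a short proof using one explicit operator, a Cauchy transform along a fixed complex direction, which treats all bidimensions at once. The proof needs no approximation property and no hypothesis on the support. The mass of the solution on a ball grows at most linearly in the radius, and this order is optimal.

## 1. Known results and what is new

Mongodi [M1] introduced bidimension and the operator $\bar\partial$ for the metric currents of Ambrosio and Kirchheim [AK]. The definitions are recalled in §2. His main theorem is the last theorem of [M1, §7]; see also [M2, Theorem 5.1.15].

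> **Theorem (Mongodi).** Let $T$ be a normal current of bidimension $(p,q)$ in a complex Banach space, with $\bar\partial T=0$. Suppose that $\operatorname{supp}T$ is bounded and at positive distance from $0$. Then $\bar\partial U=T$ for some quasi-local current $U$ of bidimension $(p,q+1)$.

The only proof I know is the one in [M1, M2]. It has two stages.

1. A cone operator is built from the dilations $x\mapsto tx$, $t\in\mathbb C$. Its homotopy formula uses almost everywhere differentiation of Lipschitz functions, and its continuity comes from repeating the proof of [AK, Proposition 10.2]. This settles the case $dT=0$, and hence the case $p=0$.
2. For general $p$, the current is contracted with every $p$-tuple of holomorphic differentials, and each resulting $(0,q)$-equation is solved. The solutions are assembled into a functional on analytic forms. Its boundary is estimated case by case, and it is extended by density. The finite-dimensional approximation behind this step is developed in [M1, §§5–6] for spaces with the projective approximation property.

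The resulting mass bound on the ball of radius $R$ has order $R^{q+2}$, with a constant depending on $\operatorname{supp}T$. Whether the boundedness of the support can be dropped is left open at the end of [M1].

We prove the following for every complex Banach space $E\neq\{0\}$.

**Theorem 1.** *Let $T$ be a normal $k$-current in $E$ of bidimension $(p,q)$, with $\bar\partial T=0$. There is a quasi-locally normal current $U$ of bidimension $(p,q+1)$ such that $\bar\partial U=T$. On every ball $B$ of radius $R$,*
$$\|U\|(B)\le 2(k+1)R\,\mathbf M(T),\qquad \|\partial U\|(B)\le 2kR\,\mathbf M(dT).$$

This contains Mongodi's theorem and answers his question about the support. It follows at once from the next statement.

**Theorem 2.** *There is a linear operator $H$, taking normal $k$-currents in $E$ to quasi-local $(k+1)$-currents for every $k\ge0$, such that:*

* (a) $d(HT)+H(dT)=T$;
* (b) *if $T$ has bidimension $(p,q)$, then $HT$ has bidimension $(p,q+1)$;*
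* (c) $\|HT\|(B)\le 2(k+1)R\,\mathbf M(T)$ *for every ball $B$ of radius $R$.*

*Proof of Theorem 1.* The hypothesis $\bar\partial T=0$ says that the normal current $dT$ has bidimension $(p-1,q)$. Put $U=HT$. By (b), $U$ has bidimension $(p,q+1)$ and $H(dT)$ has bidimension $(p-1,q+1)$. By (a), $dU=T-H(dT)$. Hence $\bar\partial U=T$ and $\partial U=-H(dT)$. The estimates are (c), applied to $T$ and to $dT$. ∎

This comparison of bidimensions replaces the whole second stage above. The first stage is simplified in two ways.

* We use translations instead of dilations. They are isometries, so the mass estimate does not depend on the support.
* We differentiate only functions that are smooth along the translations. A single inequality then extends the operator to Lipschitz functions and proves its continuity.

**Credit.** Combining the Cauchy kernel with a homotopy of metric currents is Mongodi's idea. Solving $\bar\partial$ by a Cauchy transform in one variable is classical [H, Theorem 2.3.1]. Smoothing in the homotopy parameter and the integration by parts in Step 3 are ideas from [AK, Propositions 10.2 and 5.1]. None of these results is assumed here. The proof uses only the elementary rules for currents stated in §2 and the Cauchy–Pompeiu formula.

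## 2. Definitions

Functions are complex valued and balls are open. Let $\mathrm{Lip}_b$ be the Banach algebra of bounded Lipschitz functions on $E$, with norm
$$\|g\|_*=\sup|g|+\mathrm{Lip}(g).$$
Let $\mathcal L\subset \mathrm{Lip}_b$ consist of the functions with bounded support. "Near a set" means "on an open set containing it".

**Normal currents.** A *$k$-current* is a multilinear functional $T(f,g_1,\dots,g_k)$, with $f\in\mathrm{Lip}_b$ and the $g_j$ Lipschitz, satisfying three axioms.

* *Continuity.* $T$ is continuous along pointwise convergent sequences for which $\|f\|_*$ and the $\mathrm{Lip}(g_j)$ stay bounded.
* *Locality.* $T(f,g)=0$ if some $g_j$ is constant near $\operatorname{supp}f$.
* *Mass.* $|T(f,g)|\le\prod_j\mathrm{Lip}(g_j)\int|f|\,d\mu$ for some finite Radon measure $\mu$.

The least such $\mu$ is denoted $\|T\|$, and $\mathbf M(T)=\|T\|(E)$. The boundary is $dT(f,g)=T(1,f,g)$, with $dT=0$ if $k=0$. The current $T$ is *normal* if $dT$ is also a current. Then $dT$ is normal too, because $ddT=0$ by locality.

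Every current is alternating in the $g_j$ and obeys the Leibniz rule [AK, Theorem 3.5]:
$$T(f,ab,g_2,\dots)=T(fa,b,g_2,\dots)+T(fb,a,g_2,\dots),\qquad a,b\in\mathrm{Lip}_b.$$

**Quasi-local currents.** A *quasi-local $m$-current* is a multilinear functional $S$ on $\mathcal L^{m+1}$ satisfying the same axioms, with two changes. Continuity is required only for sequences supported in a fixed ball, and $\mu$ need only be finite on balls. The boundary is $dS(f,g)=S(\sigma,f,g)$, where $\sigma\in\mathcal L$ equals $1$ near $\operatorname{supp}f$. We call $S$ *quasi-locally normal* if $dS$ is also a quasi-local current.

In [M1, §6] the $g_j$ need only be Lipschitz on each ball, and the mass axiom uses their Lipschitz constants on a ball containing $\operatorname{supp}f$. This gives the same currents. Indeed, by locality $S$ extends uniquely to such $g_j$ by $S(f,g)=S(f,\sigma g_1,\dots,\sigma g_m)$. Moreover, a function that is $L$-Lipschitz on a ball agrees there, up to a constant, with a $3L$-Lipschitz element of $\mathcal L$: subtract its value at the centre, compose with the radial retraction, and cut off. So the mass bounds change by at most a factor $3^m$.

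**Bidimension.** A current or quasi-local current $S$ of dimension $p+q$ has *bidimension $(p,q)$* if $S(f,g)=0$ whenever, near $\operatorname{supp}f$, either $p+1$ of the $g_j$ are holomorphic or $q+1$ of them are antiholomorphic. If $p$ or $q$ is negative, this means $S=0$.

Suppose $S$ has bidimension $(p,q)$ and $dS=S'+S''$, where $S'$ and $S''$ have bidimensions $(p-1,q)$ and $(p,q-1)$. Then one writes $\partial S=S'$ and $\bar\partial S=S''$.

## 3. Proof of Theorem 2

Fix a unit vector $v\in E$. For $z\in\mathbb C$ put $\tau_zg(x)=g(x+zv)$, and let $dA$ be area measure on $\mathbb C$.

**Smooth functions.** Let $\mathcal A$ be the algebra of those $g\in\mathcal L$ for which $z\mapsto\tau_zg$ is a $C^\infty$ map from $\mathbb C=\mathbb R^2$ to $\mathrm{Lip}_b$. Define
$$Dg=\frac{\partial}{\partial\bar z}\Big|_{z=0}\tau_zg .$$
Then $D$ is a derivation of $\mathcal A$, with $\partial_{\bar z}\tau_zg=\tau_zDg$ and $|Dg|\le\mathrm{Lip}(g)$. Also, $Dg=0$ on any open set where $g$ is holomorphic.

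Let $\rho_\varepsilon$ be a smooth probability density supported in $\{|w|\le\varepsilon\}$. For $g\in\mathcal L$ put
$$g^\varepsilon(x)=\int_{\mathbb C} g(x+wv)\rho_\varepsilon(w)\,dA(w).$$
Then $g^\varepsilon\in\mathcal A$, because applying $\tau_z$ just translates the kernel, and $z\mapsto\rho_\varepsilon(\cdot-z)$ is smooth into $L^1(\mathbb C)$. This smoothing increases neither $\sup|g|$ nor $\mathrm{Lip}(g)$. It enlarges the support by at most $\varepsilon$, and $g^\varepsilon\to g$ uniformly as $\varepsilon\to0$.

**Forms.** An *$m$-form* is a formal sum of expressions $f\,dg_1\wedge\dots\wedge dg_m$ with entries in $\mathbb C+\mathcal A$, taken modulo multilinearity, alternation and the Leibniz rule. By §2, a normal $k$-current $T$ is a linear functional on $k$-forms, and $dT(\omega)=T(d\omega)$. Translations act on forms entrywise and commute with $d$. Since $D$ is a derivation, contraction with $D$ is well defined:
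$$\iota(f\,dg_1\wedge\dots\wedge dg_m)=\sum_{j=1}^m(-1)^{j-1}f\,Dg_j\;dg_1\wedge\dots\wedge\widehat{dg_j}\wedge\dots\wedge dg_m. \tag{1}$$
For $\omega=f\,dg_1\wedge\dots\wedge dg_m$, the terms containing $df$ in $\iota d\omega$ and $d\iota\omega$ cancel. What remains is Cartan's formula:
$$\iota d\omega+d\iota\omega=Df\,dg_1\wedge\dots\wedge dg_m+\sum_{j=1}^m f\,dg_1\wedge\dots\wedge d(Dg_j)\wedge\dots\wedge dg_m. \tag{2}$$

### Step 1. The operator and its mass

Let $T$ be a normal $k$-current and $\mu=\|T\|$. For a $(k+1)$-form $\omega$ define
$$\boxed{\;HT(\omega)=-\frac1\pi\int_{\mathbb C}T(\tau_z\iota\omega)\,\frac{dA(z)}{z}.\;} \tag{3}$$

To estimate this integral, let $\tilde\mu$ be the image of $\mu\otimes\frac{dA}{\pi|z|}$ under $(x,z)\mapsto x+zv$. Let $B$ be a ball of radius $R$. Every real line meets $B$ in a segment of length at most $2R$. Writing $z=re^{i\theta}$ with $r\in\mathbb R$ and $0\le\theta<\pi$, we get
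$$\tilde\mu(B)=\int_E\frac1\pi\int_0^\pi\big|\{r\in\mathbb R: x+re^{i\theta}v\in B\}\big|\,d\theta\,d\mu(x)\le 2R\,\mathbf M(T). \tag{4}$$
Like $\mu$, the measure $\tilde\mu$ is concentrated on a $\sigma$-compact set, so it is Radon.

The coefficients $f\,Dg_j$ in (1) are bounded and have bounded support. By (4) and the mass axiom for $T$, the integral (3) converges absolutely. Since $|Dg_j|\le\mathrm{Lip}(g_j)$, the same estimate gives, for entries in $\mathcal A$,
$$|HT(f,g_1,\dots,g_{k+1})|\le(k+1)\prod_{j=1}^{k+1}\mathrm{Lip}(g_j)\int|f|\,d\tilde\mu. \tag{5}$$

### Step 2. The homotopy formula on forms

Let $\omega=f\,dg_1\wedge\dots\wedge dg_k$ have entries in $\mathcal A$, and put $\varphi(z)=T(\tau_z\omega)$. Since $T$ is a bounded multilinear functional on $\mathrm{Lip}_b$, the function $\varphi$ is smooth and can be differentiated one entry at a time. By (2),
$$\partial_{\bar z}\varphi(z)=T(\tau_z\iota d\omega)+dT(\tau_z\iota\omega).$$
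Moreover $|\varphi(z)|\le\prod_j\mathrm{Lip}(g_j)\int|f(x+zv)|\,d\mu(x)$. This tends to $0$ as $|z|\to\infty$ by dominated convergence, because $f$ has bounded support and $\mu$ is finite.

The Cauchy–Pompeiu formula [H, Theorem 1.2.1] reads
$$\varphi(0)=\frac1{2\pi}\int_0^{2\pi}\varphi(re^{i\theta})\,d\theta-\frac1\pi\int_{|z|<r}\partial_{\bar z}\varphi(z)\,\frac{dA(z)}z .$$
Let $r\to\infty$. By Step 1, applied to $T$ and to $dT$, we obtain
$$T(\omega)=HT(d\omega)+H(dT)(\omega). \tag{6}$$

### Step 3. Extension and continuity

Let $\nu=\|dT\|$ and $\lambda=\mu+k\tilde\nu+(k+1)\tilde\mu$. This measure is finite on balls. We claim that for all $g_0,\dots,g_{k+1}\in\mathcal A$ and every index $j$,
$$|HT(g_0,\dots,g_{k+1})|\le\|g_j\|_{L^1(\lambda)}\prod_{i\ne j}\|g_i\|_*. \tag{7}$$

For $j=0$ this follows from (5). By alternation, it remains to treat $j=1$. Put $\eta=dg_2\wedge\dots\wedge dg_{k+1}$. Then $g_0\,dg_1\wedge\eta=d(g_0g_1\eta)-g_1\,dg_0\wedge\eta$, so (6) gives
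$$HT(g_0\,dg_1\wedge\eta)=T(g_0g_1\eta)-H(dT)(g_0g_1\eta)-HT(g_1\,dg_0\wedge\eta).$$
On the right, $g_1$ is never differentiated. The mass axiom for $T$, together with (5) for $dT$ and for $T$, now gives (7).

If $g$ and $h$ are $(k+2)$-tuples in $\mathcal A$ whose entries have norm at most $C$, changing one entry at a time in (7) gives
$$|HT(g)-HT(h)|\le C^{k+1}\sum_j\|g_j-h_j\|_{L^1(\lambda)}. \tag{8}$$
Therefore the limit
$$HT(g_0,\dots,g_{k+1}):=\lim_{\varepsilon\to0}HT(g_0^\varepsilon,\dots,g_{k+1}^\varepsilon)$$
exists for all $g_j\in\mathcal L$ and agrees with (3) on $\mathcal A$. It is multilinear, it is linear in $T$, and it still satisfies (5) and (8).

The continuity axiom follows from (8) by dominated convergence. The mass axiom and (c) follow from (5) and (4).

### Step 4. Locality and bidimension

Let $f,g_1,\dots,g_{k+1}\in\mathcal L$, and let $G\supset\operatorname{supp}f$ be open. We must show that $HT(f,g)=0$ in each of these cases:

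1. some $g_j$ is constant on $G$;
2. $T$ has bidimension $(p,q)$, and $p+1$ of the $g_j$ are holomorphic on $G$;
3. $T$ has bidimension $(p,q)$, and $q+2$ of the $g_j$ are antiholomorphic on $G$.

First suppose that all entries lie in $\mathcal A$, and consider the $j$-th term of (1). If $g_j$ is constant or holomorphic on $G$, then $f\,Dg_j=0$. Otherwise, the remaining $k$ functions $g_i$ still include, respectively, one constant function, $p+1$ holomorphic functions, or $q+1$ antiholomorphic functions on $G$. Translations preserve these properties, so $T$ vanishes on every translate of the term. Hence the integrand in (3) is zero.

In general, the functions $f_\delta=(1-\delta/|f|)_+\,f\in\mathcal L$ converge uniformly to $f$ as $\delta\to0$ and are supported in $\{|f|\ge\delta\}$. This set has positive distance from $E\setminus G$, because $f$ is Lipschitz. By (5), we may therefore assume that $\operatorname{supp}f$ has positive distance from $E\setminus G$.

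Averaging small translates preserves constancy, holomorphy and antiholomorphy on a slightly smaller open set. So for small $\varepsilon$, the $g_j^\varepsilon$ satisfy the same hypothesis near $\operatorname{supp}f^\varepsilon$. Thus $HT(f^\varepsilon,g^\varepsilon)=0$, and so $HT(f,g)=0$.

This shows that $HT$ is a quasi-local current, and it proves (b).

### Step 5. The boundary

Let $f,g_1,\dots,g_k\in\mathcal L$. Choose $\sigma\in\mathcal A$ equal to $1$ on a ball containing the supports of $f^\varepsilon$ and of all the $g_j^\varepsilon$ for $\varepsilon\le1$, as well as $\operatorname{supp}f$. For $\omega=f^\varepsilon dg_1^\varepsilon\wedge\dots\wedge dg_k^\varepsilon$, formula (1) gives $\iota(\sigma\,d\omega)=\iota(d\omega)$. So (6) says that
$$T(f^\varepsilon,g^\varepsilon)=HT(\sigma,f^\varepsilon,g^\varepsilon)+H(dT)(f^\varepsilon,g^\varepsilon).$$
Letting $\varepsilon\to0$ gives (a). This completes the proofs of Theorems 2 and 1. ∎

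## 4. Two complements

Neither of these is used above.

**Linear growth is optimal.** Take $T=\delta_0$, which has bidimension $(0,0)$. Any solution $U$ has $dU=\delta_0$. For $r<R$, let $f(x)=(r-\|x\|)_+$. Choose $\sigma\in\mathcal L$ with $0\le\sigma\le1$, equal to $1$ near $\operatorname{supp}f$ and to $0$ outside $B(0,R)$. Then
$$r=dU(f)=U(\sigma,f)\le\|U\|(B(0,R)).$$
So every solution satisfies $\|U\|(B(0,R))\ge R$, while ours satisfies $\|U\|(B(0,R))\le2R$. In particular, a solution of finite mass need not exist.

**The notation $\bar\partial$ is unambiguous in every Banach space.** In [M1], uniqueness of the decomposition by bidimension is obtained under the projective approximation property. To see that it always holds, suppose $\sum_aS_a=0$, where $S_a$ has bidimension $(a,m-a)$. We show that each $S_a$ vanishes. After multiplying by a cutoff, we may assume that the $S_a$ have finite mass and bounded support.

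If each $g_j$ is a continuous linear or conjugate-linear functional, all but one of the numbers $S_a(f,g)$ vanish by bidimension, and hence all do. By the Leibniz rule, the same holds for polynomials in such functionals. By continuity, it holds for Lipschitz functions of finitely many functionals.

Now let the $g_j$ be real and $1$-Lipschitz, and let $K$ be compact. Choose a finite $\varepsilon$-net $F\subset K$ and a finite set $\Lambda$ of unit functionals norming every vector of $F-F$. The function
$$h_j(x)=\min_{y\in F}\Big(g_j(y)+\max_{\ell\in\Lambda}|\ell(x-y)|\Big)$$
is $1$-Lipschitz and equals $g_j$ on $F$. So truncating it between $g_j-2\varepsilon$ and $g_j+2\varepsilon$ gives a $1$-Lipschitz function $h_j'$ that equals $h_j$ on $K$.

By [AK, Theorem 3.5], a current extends to bounded Borel first entries $f$, remains continuous in the other entries, and depends only on their restrictions to $\{f\neq0\}$. Hence $S_a(f1_K,h')=S_a(f1_K,h)=0$. Letting $\varepsilon\to0$ gives $S_a(f1_K,g)=0$. Since $\|S_a\|$ is Radon, $S_a=0$.
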